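\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{notation*}{Notation}
\newtheorem*{definition*}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FSym}{\operatorname{FSym}}
\newcommand{\Alt}{\operatorname{Alt}}
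\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Ra}{\mathcal R}
\newcommand{\Co}{\mathcal C}
\newcommand{\Lk}{\mathcal L}
\newcommand{\Or}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\gfin}{G_{\textit{fin}}}
\newcommand{\kfin}{K_{\textit{fin}}}
\newcommand{\pfin}{P_{\textit{fin}}}
\renewcommand{\wr}{\operatorname{\,wr\,}}

\title[Arbitrary subgroups of Houghton groups]{Finiteness properties of arbitrary subgroups of Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox, Kropholler and Martino extended Brown's theorem on the finiteness properties of the Houghton group $H_n$ to its subgroups of full Hirsch length. We determine the finiteness properties of \emph{every} subgroup $G$ of $H_n$. Call a ray \emph{active} if the finitary elements of $G$, between them, move infinitely many of its points. Then $G$ is of type $\FFF_m$ if and only if it is of type $\FP_m$, if and only if no positive linear combination of the translation characters of at most $m$ active rays vanishes on $G$.

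We also compute the Bieri--Neumann--Strebel--Renz invariants of these groups, decide which of them satisfy the ascending chain condition on normal subgroups, and describe the finitely presented ones up to commensurability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Brown \cite{Brown}, the Houghton group $H_n$ is of type $\FFF_{n-1}$ and is not of type $\FP_n$. Cox, Kropholler and Martino \cite{CKM} proved that, for $n\ge3$, both statements pass to every subgroup of Hirsch length $n-1$. They also showed that these subgroups have \textbf{max-n}, the ascending chain condition on normal subgroups. Our purpose is to remove the hypothesis on the subgroup altogether. For all $n$ and $m$ we give a necessary and sufficient condition for a subgroup of $H_n$ to be of type $\FFF_m$ or $\FP_m$, and another for it to have \textbf{max-n}.

\begin{notation*}
We take $\N=\{0,1,2,\ldots\}$. Maps act on the right, and $x^g=g^{-1}xg$. Throughout, $\Bbbk$ is an arbitrary non-zero commutative ring. The \emph{support} $\supp(K)$ of a set $K$ of permutations consists of the points moved by some member of $K$.
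\end{notation*}

The ray system $\Ra_n=\{1,\ldots,n\}\times\N$ is the union of the rays $R_i=\{i\}\times\N$. A permutation $g$ of $\Ra_n$ belongs to the group $H_n$ of Houghton \cite{Houghton} when there are integers $t_1(g),\ldots,t_n(g)$ such that $(i,\ell)g=(i,\ell+t_i(g))$ for all but finitely many $(i,\ell)$. The $t_i$ are homomorphisms with sum zero, and we call them the \emph{translation characters}. For $G\le H_n$, their common kernel in $G$ is the locally finite group $\gfin=G\cap\FSym(\Ra_n)$. The quotient $G/\gfin$ is free abelian, and its rank is the Hirsch length $h(G)\le n-1$.

\begin{definition*}
Let $G\le H_n$. The ray $R_i$ is \emph{active} if $R_i\cap\supp(\gfin)$ is infinite, and $A(G)$ denotes the set of such $i$. For $m\ge1$ put
$$\Co_m(G):=\Bigl\{\,\sum_{i\in I}a_i\,t_i|_G\ :\ I\subseteq A(G),\ 1\le|I|\le m,\ a_i>0\Bigr\}\subseteq\Hom(G,\R).$$
Let $\mu(G)$ be the least $m$ for which $0\in\Co_m(G)$, with $\mu(G)=\infty$ if there is none.
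\end{definition*}

Thus $\mu(G)$ is the length of the shortest positive relation among the characters of the active rays. Our main theorem says that this number determines the finiteness properties of $G$.

\begin{restatable*}{theorem}{mainthm}\label{main}
Let $n,m\ge1$ and let $G$ be any subgroup of $H_n$. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is of type $\FFF_m$.
\item $G$ is of type $\FP_m$.
\item $G$ is of type $\FP_m$ over $\Bbbk$.
\item $m<\mu(G)$.
\end{enumerate}
When they hold, $G$ has \textbf{max-n}.
\end{restatable*}

If $h(G)=n-1$ then, up to scaling, $t_1+\cdots+t_n=0$ is the only relation available, and one recovers the main theorem of \cite{CKM}; see Corollary~\ref{full}. A second family was understood before. The finiteness properties of subgroups containing $\FSym(\Ra_n)$ follow, by the criterion of Bieri and Renz \cite{BR}, from Zaremsky's computation \cite{Zar17,Zar20} of the Bieri--Neumann--Strebel--Renz (BNSR) invariants of $H_n$. For related work on subgroups, see Torgerson--West \cite{TW} and, for membership problems in $H_2$, Bodart--Dong \cite{BD}.

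For a general subgroup, the translation vectors alone do not settle the matter. Inside $H_5$, let $H_3$ act on the first three rays, and let either $H_2$ or a transitive infinite cyclic subgroup of $H_2$ act on the other two. The groups $H_3\times H_2$ and $H_3\times\Z$ have the same translation vectors, but only the second is finitely presented. They are distinguished by their active rays.

Zaremsky's computation also extends to all subgroups. Our sign convention is the same as his; see Definition~\ref{def:sigma}.

\begin{restatable*}{theorem}{sigmathm}\label{sigma}
Let $G\le H_n$ be of type $\FFF_m$, where $m\ge1$, and let $\chi\colon G\to\R$ be a non-zero homomorphism. Then
$$[\chi]\in\Sigma^m(G)\iff[\chi]\in\Sigma^m(G;\Bbbk)\iff-\chi\notin\Co_m(G).$$
\end{restatable*}

In particular the complement of $\Sigma^1(G)$ is the finite set $\{[-t_i]:i\in A(G)\}$, and this set determines both the finiteness properties of $G$ and its higher invariants. The rules by which it does so are exactly those predicted for metabelian groups by the $\FP_m$-conjecture of Bieri and Groves \cite{BG} and by the $\Sigma^m$-conjecture (see \cite{Zar20}).

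By Theorem~\ref{main}, every finitely generated subgroup of $H_n$ has \textbf{max-n}. So do some others, such as $\FSym(\Ra_n)$, and the next result identifies them all.

\begin{restatable*}{theorem}{maxnthm}\label{maxn}
Let $n\ge1$. A subgroup $G$ of $H_n$ has \textbf{max-n} if and only if
\begin{enumerate}[(i)]
\item only finitely many $G$-orbits in $\Ra_n$ have more than one point, and
\item no $G$-orbit contains an infinite strictly ascending chain of finite blocks.
\end{enumerate}
\end{restatable*}

Beyond the first two dimensions, the proof of Theorem~\ref{main} rests on a structure theorem. In its statement, $W\wr H_n$ is the restricted permutational wreath product over $\Ra_n$.

\begin{restatable*}{theorem}{structurethm}\label{structure}
Let $G\le H_n$ satisfy $3\le\mu(G)<\infty$. Then some finite index subgroup $K$ of $G$ embeds in a group
$$P=\Z^{n_0}\times(W_1\wr H_{n_1})\times\cdots\times(W_k\wr H_{n_k}),$$
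with $k\ge1$ and each $W_j$ finite, in such a way that:
\begin{enumerate}[(i)]
\item $K$ contains a finite index subgroup of $\pfin:=\prod_{j=1}^kW_j\wr\FSym(\Ra_{n_j})$; and
\item up to positive multiples and repetition, the translation characters of the groups $H_{n_1},\ldots,H_{n_k}$ induce on $K$ exactly the characters $t_i|_K$ with $i\in A(G)$.
\end{enumerate}
\end{restatable*}

\begin{remark*}
Once Theorem~\ref{main} is known, the hypothesis says that $G$ is finitely presented and not virtually abelian. In the other direction, every such $P$ embeds in a Houghton group. For full Hirsch length, a description by multi-wreath products was given in \cite{CKM}.
\end{remark*}

\noindent\textit{Organisation}. Section~\ref{sec:prelim} collects basic facts. Section~\ref{sec:fg} treats finite generation, the invariant $\Sigma^1$ and the case $\mu(G)=2$, using an elementary division argument for finitary permutations. Theorem~\ref{maxn} is proved in Section~\ref{sec:blocks} and Theorem~\ref{structure} in Section~\ref{sec:structure}; both use ideas of Neumann \cite{Neumann} and of \cite{CKM}. In Section~\ref{sec:complex} we study the groups between $\pfin$ and $P$ through their action on a cube complex, filtered by the distance to a convex cone. A single argument there gives the finiteness properties and the BNSR invariants, without assuming the known results for $H_n$. The pieces are assembled in Section~\ref{sec:proof}.

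\section{Preliminaries}\label{sec:prelim}

\subsection*{Cycles, blocks and active rays}

The following description of cycles is a direct consequence of the definition of $H_n$; see also \cite{ABM}.

\begin{fact}\label{cycles}
An element $g\in H_n$ has only finitely many cycles of length greater than one. If $p$ lies on an infinite cycle, then $pg^\ell$ eventually stays in a ray $R_i$ with $t_i(g)>0$ as $\ell\to+\infty$, and in a ray $R_j$ with $t_j(g)<0$ as $\ell\to-\infty$.
\end{fact}

Let $G\le H_n$. Every character $G\to\R$ kills the torsion group $\gfin$, so we may regard characters as linear forms on $(G/\gfin)\otimes\R$. Every non-empty open cone in this space contains the image of an element of $G$. We use this to choose elements on which given characters have given signs.

A \emph{block} for $G$ is a non-empty set $B$ any two of whose $G$-translates are equal or disjoint; it may meet several orbits. We write $G_{(B)}$ for the pointwise stabiliser of $B$. A \emph{congruence} is a $G$-invariant equivalence relation, and its classes are blocks.

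\begin{lemma}\label{stabilisers}
Let $B\subseteq\Ra_n$ be a finite block for $G\le H_n$, and let $g\in G$ satisfy $t_i(g)=0$.
\begin{enumerate}[(i)]
\item All but finitely many of the translates of $B$ that meet $R_i$ are fixed pointwise by $g$.
\item If infinitely many translates of $B$ meet $R_i$, then $g\in G_{(B)}\gfin$.
\end{enumerate}
Consequently, if each of $R_i$ and $R_j$ meets infinitely many translates of $B$, and $t_i|_G$ and $t_j|_G$ are linearly independent, then $G_{(B)}\gfin$ has finite index in $G$.
\end{lemma}
\begin{proof}
All but finitely many of the translates meeting $R_i$ contain a fixed point of $g$. Such a translate is $g$-invariant, and so is a union of finite cycles. Now (i) follows from Fact~\ref{cycles}. The subgroup $G_{(B)}\gfin$ is normal, as $G/\gfin$ is abelian. It therefore contains the pointwise stabiliser of every translate of $B$, which gives (ii). Finally, the kernels of two linearly independent homomorphisms $G/\gfin\to\Z$ generate a subgroup of finite index.
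\end{proof}

\begin{lemma}\label{index}
If $K$ has finite index in $G\le H_n$, then $A(K)=A(G)$, and restriction is an isomorphism $\Hom(G,\R)\to\Hom(K,\R)$ taking $\Co_m(G)$ onto $\Co_m(K)$. Hence $\mu(K)=\mu(G)$.
\end{lemma}
\begin{proof}
The group $\gfin$ is generated by $\kfin$ and finitely many finitary permutations, so $\supp(\gfin)\setminus\supp(\kfin)$ is finite. Also $K/\kfin$ has finite index in $G/\gfin$.
\end{proof}

\begin{lemma}\label{bound}
Let $G\le H_n$. If $\gfin$ is finite then $\mu(G)=\infty$. Otherwise $\mu(G)\le h(G)+1$.
\end{lemma}
\begin{proof}
If $\gfin$ is finite then no ray is active. Otherwise $\supp(\gfin)$ is an infinite $G$-invariant set. Suppose that $0$ is not in the convex hull of $\{t_i|_G:i\in A(G)\}$. Then some $g\in G$ has $t_i(g)>0$ for all $i\in A(G)$. So $\supp(\gfin)$ contains an infinite cycle of $g$, and Fact~\ref{cycles} produces an active ray $R_j$ with $t_j(g)<0$, a contradiction. Thus $0$ is in the convex hull, and Carath\'eodory's theorem gives the bound.
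\end{proof}

The bound matches the theorem of Leary and Nucinkis \cite{LN}, which is how the failure of $\FP_n$ is obtained in \cite{CKM}.

\subsection*{Finiteness conditions and BNSR invariants}

Type $\FFF_m$ implies type $\FP_m$, which implies type $\FP_m$ over $\Bbbk$. Each is a commensurability invariant, and for $m=1$ each means finite generation. A group acting cocompactly, with finite cell stabilisers, on an $(m-1)$-connected CW complex is of type $\FFF_m$. For negative results we use the following theorem, whose proof is the same over $\Bbbk$ as over $\Z$.

\begin{theorem}[\cite{Brown}, Theorem 2.2]\label{criterion}
Let a group $Q$ act with finite cell stabilisers on a contractible CW complex that is the union of $Q$-cocompact subcomplexes $X_1\subseteq X_2\subseteq\cdots$. Then $Q$ is of type $\FP_m$ over $\Bbbk$ if and only if for every $r$ there is $r'\ge r$ such that $\widetilde H_i(X_r;\Bbbk)\to\widetilde H_i(X_{r'};\Bbbk)$ is zero for all $i<m$.
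\end{theorem}

The BNSR invariants originate in \cite{BNS,BR}. We use their standard geometric description, as in \cite{Bux,Zar20}.

\begin{definition}\label{def:sigma}
Let $G$ act on the right, cocompactly and with finite cell stabilisers, on an $(m-1)$-connected CW complex $Z$. Let $\chi\colon G\to\R$ be a non-zero character, and $[\chi]$ its class under positive scaling. Choose a real function $\eta$ on the vertices with $\eta(zg)=\eta(z)+\chi(g)$, and let $Z_{\ge a}$ be the full subcomplex on the vertices with $\eta\ge a$. Then $[\chi]\in\Sigma^m(G)$ if for every $a$ there is $b\le a$ such that $Z_{\ge a}\to Z_{\ge b}$ is trivial on $\pi_i$ for all $i<m$. Using $\widetilde H_i(-;\Bbbk)$ in place of $\pi_i$ defines $\Sigma^m(G;\Bbbk)$.
\end{definition}

These conditions do not depend on $Z$ or $\eta$, and by translation it is enough to test $a=0$. They are unchanged on restricting $\chi$ to a finite index subgroup, because the same $Z$ serves for both groups.

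\begin{remark}\label{trivialcase}
If $G\le H_n$ and $\gfin$ is finite, then $G$ has \textbf{max-n} and acts properly and cocompactly by translations on $\R^{h(G)}$. So $G$ is of type $\FFF_m$ for every $m$, and every $[\chi]$ lies in all of the invariants. As no ray is active, Theorems~\ref{main} and~\ref{sigma} hold in this case.
\end{remark}

\section{Finite generation and the first BNS invariant}\label{sec:fg}

\subsection*{Finitary groups normalised by a shift}

Let $g$ be a permutation of an infinite set $\Omega$ with finitely many cycles, fixed points included. Let $F$ be the union of the finite cycles and $d$ the number of infinite ones. We may identify $\Omega$ with $F\sqcup\Z$ so that $pg=p+d$ for $p\in\Z$. Given $K\le\FSym(\Omega)$ and an interval $J\subseteq\Z$, let $K_J$ be the group of elements of $K$ supported in $F\cup J$.

The finite generation of $\langle K,g\rangle$ in the next result can also be deduced from the case $n=2$ of \cite{CKM}. We need the additional control over supports.

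\begin{proposition}\label{division}
Suppose that $g$ normalises $K\le\FSym(\Omega)$. Then there is $r\in\N$ such that, for every non-empty interval $J$, the group $K_J$ is generated by the finite groups $K_{[a,b]}$ with $[a,b]\subseteq J$ and $b-a\le r$.
\end{proposition}
\begin{proof}
Call $y\in K$ a \emph{move at} $p\in\Z$ if $py\in F$ or $py>p$. There is a constant $c$ with the following properties.
\begin{enumerate}[(a)]
\item If $a\le p\le b$ and $K_{[a,b]}$ contains a move at $p$, then so does $K_{[a,b]\cap[p-c,p+c]}$.
\item If $p\in F$ and an element of $K_{[a,b]}$ sends $p$ to $b$, then so does an element of $K_{[b-c,b]}$.
\end{enumerate}
For (a), consider the set of $(\alpha,\beta)\in\N^2$ such that $K_{[p-\alpha,p+\beta]}$ contains a move at $p$. It depends only on $p$ modulo $d$ and, like any subset of $\N^2$, has finitely many minimal elements. For (b), note that $\langle g\rangle$ has finitely many orbits on the pairs $(p,b)\in F\times\Z$.

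Put $r=2c$. It suffices to treat $J=[a,b]$, which we do by induction on $b-a$. We may assume that $b-a>r$. Let $K'\le K_{[a,b]}$ be generated by the groups in the statement, and let $x\in K_{[a,b]}$. The point $p=bx$ lies in $F\cup[a,b]$. If $a\le p<b$, then $x^{-1}$ is a move at $p$. By (a) there is a move $y\in K'$ at $p$, and we replace $x$ by $xy$. After finitely many such steps, either $bx=b$ or $bx\in F$. In the second case (b) provides $y\in K'$ with $bxy=b$. So the coset $xK'$ meets $K_{[a,b-1]}$, which lies in $K'$ by induction.
\end{proof}

\begin{corollary}\label{noether}
In this situation:
\begin{enumerate}[(i)]
\item $K$ is generated by the $\langle g\rangle$-conjugates of a finite set, and so the subgroups of $\FSym(\Omega)$ normalised by $g$ satisfy the ascending chain condition;
\item each $K_{[a,\infty)}$ is generated by the conjugates of a finite set under the $g^\ell$ with $\ell\ge0$.
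\end{enumerate}
\end{corollary}
\begin{proof}
Since $(K_J)^g=K_{J+d}$, the finite set $K_{[a,a+d+r]}$ works in both parts.
\end{proof}

Call an element $g$ of $G\le H_n$ \emph{generic} if $t_i(g)\ne0$ for all $i\in A(G)$. Such elements exist when $\mu(G)\ge2$. A generic element fixes only finitely many points of $\supp(\gfin)$, and so has finitely many cycles on that set.

\begin{proposition}\label{fg}
A subgroup $G$ of $H_n$ is finitely generated if and only if $\mu(G)\ge2$, and in that case it has \textbf{max-n}.
\end{proposition}
\begin{proof}
If $G$ is finitely generated and $t_i|_G=0$, then $G$ fixes all but finitely many points of $R_i$, so $R_i$ is not active. Hence $\mu(G)\ge2$.

Conversely, let $\mu(G)\ge2$. We may assume that $\Omega=\supp(\gfin)$ is infinite. Apply Corollary~\ref{noether}(i) to a generic $g$ acting on $\Omega$. It shows that $\gfin\langle g\rangle$ is finitely generated, and that the normal subgroups of $G$ contained in $\gfin$ satisfy the ascending chain condition. Both conclusions follow, since $G/\gfin$ is finitely generated and abelian.
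\end{proof}

\subsection*{Paths in the Cayley graph}

For the rest of this section $G\le H_n$ is finitely generated and $\gfin$ is infinite. The Cayley graph $Z$ for a finite symmetric generating set has an edge from $y$ to $ay$ for each generator $a$, so that $G$ acts on the right.

\begin{lemma}\label{tail}
Given $i$ and $\beta\ge0$, there is a cofinite subset of $R_i$ that is fixed pointwise by every $x\in\gfin$ which can be joined to $1$ by a path in $Z$ on which $t_i\le\beta$.
\end{lemma}
\begin{proof}
Choose $\ell_0$ so that $(i,\ell)a=(i,\ell+t_i(a))$ for all generators $a$ and all $\ell\ge\ell_0$. Let $\ell\ge\ell_0+\beta$. By induction along the path, $(i,\ell)y^{-1}=(i,\ell-t_i(y))$ for each of its vertices $y$. Now take $y=x$.
\end{proof}

\begin{proposition}\label{sigma1}
The complement of $\Sigma^1(G)=\Sigma^1(G;\Bbbk)$ is $\{[-t_i|_G]:i\in A(G)\}$.
\end{proposition}
\begin{proof}
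Let $R_i$ be active. By Lemma~\ref{tail}, there is no $\beta$ such that all of $\gfin$ can be joined to $1$ within $-t_i\ge-\beta$. Hence $[-t_i|_G]\notin\Sigma^1(G)$.

Now suppose that $\chi\ne0$ is not a negative multiple of any $t_i|_G$ with $i\in A(G)$. Choose $u\in(G/\gfin)\otimes\R$ with $\chi(u)=0$, and with $t_i(u)\ne0$ whenever $t_i|_G\notin\R\chi$. Perturbing $u$ and $-u$ into the half-space $\chi>0$, we find generic elements $g,g'$ such that $\chi(g),\chi(g')>0$ and
$$t_i(g)>0\quad\text{or}\quad t_i(g')>0\qquad\text{for each }i\in A(G).$$
Use $g$ to identify $\supp(\gfin)$ with $F\sqcup\Z$. By Proposition~\ref{division}, the group $K=\gfin$ is generated by $K_{[0,\infty)}$ and $K_{(-\infty,r]}$. All but finitely many points of $F\cup(-\infty,r]$ lie in active rays with $t_i(g)<0$, and these rays have $t_i(g')>0$. So, in the coordinates $F'\sqcup\Z$ defined by $g'$, this set lies in $F'\cup[a,\infty)$ for some $a$. Applying Corollary~\ref{noether}(ii) to $g$ and to $g'$, we obtain a finite set $S\subseteq\gfin$ whose conjugates under the non-negative powers of $g$ and of $g'$ generate $\gfin$.

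Include $S$, $g$ and $g'$ among the generators of $G$, and take $\eta=\chi$. For $x\in S$ and $\ell\ge0$, the path
$$1,\ g,\ \ldots,\ g^\ell,\ xg^\ell,\ g^{-1}xg^\ell,\ \ldots,\ g^{-\ell}xg^\ell$$
lies in $Z_{\ge0}$, and likewise for $g'$. Hence $\gfin$ stabilises the component of $1$ in $Z_{\ge0}$. Given $y$ with $\chi(y)\ge0$, take a path from $1$ to $y$ and reorder its steps so that those increasing $\chi$ come first. The new path lies in $Z_{\ge0}$ and ends in $y\gfin$. Thus $Z_{\ge0}$ is connected.
\end{proof}

The next proof adapts an argument of Bieri and Strebel \cite{BS}.

\begin{proposition}\label{mu2}
If $\mu(G)=2$, then $G$ is not of type $\FP_2$ over $\Bbbk$.
\end{proposition}
\begin{proof}
There are $i,j\in A(G)$ such that $t_j|_G$ is a negative multiple of $t_i|_G\ne0$. Suppose that $G$ is of type $\FP_2$ over $\Bbbk$. Then $H_1(Z;\Bbbk)$ is a finitely generated $\Bbbk G$-module, and so is spanned by loops of bounded length. Let $Z^+$ and $Z^-$ be the full subgraphs defined by $t_i\ge-\beta$ and $t_i\le\beta$. We take $\beta>0$ so large that every edge, and each of these loops, lies in one of them. By the Mayer--Vietoris sequence,
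$$H_0(Z^+\cap Z^-;\Bbbk)\to H_0(Z^+;\Bbbk)\oplus H_0(Z^-;\Bbbk)$$
is injective. So the bipartite graph whose vertices are the components of $Z^+$ and of $Z^-$, and whose edges are the components of $Z^+\cap Z^-$, is a tree. The group $\gfin$ acts on this tree without inversions. Let $v^+$ and $v^-$ be the adjacent vertices given by the components containing $1$.

Choose a generator $g$ with $t_i(g)>0$. Since $R_i$ is active, some $x\in\gfin$ moves a point of $R_i$ which all positive powers of $g$ translate outwards. Let $x^+=g^{-\ell}xg^\ell$ with $\ell$ large. Then $x^+$ does not fix $v^-$, by Lemma~\ref{tail}. It does fix $v^+$: we can travel in $Z^+$ from $1$ to $g^\ell$, then along the $g^\ell$-translate of a fixed path from $1$ to $x$, and then on to $x^+$. Using $R_j$ and $g^{-1}$ in the same way, we find $x^-\in\gfin$ fixing $v^-$ but not $v^+$.

The fixed subtrees of $x^+$ and $x^-$ lie on opposite sides of the edge joining $v^+$ and $v^-$. This is impossible, because the finite group $\langle x^+,x^-\rangle$ must fix a vertex.
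\end{proof}

\section{Blocks and the ascending chain condition on normal subgroups}\label{sec:blocks}

We shall use two classical facts about an infinite set $\Omega$. The Jordan--Wielandt theorem \cite[Theorem 6.1]{Cameron} says that a primitive subgroup of $\Sym(\Omega)$ which meets $\FSym(\Omega)$ non-trivially contains $\Alt(\Omega)$. Secondly, every automorphism of $\Alt(\Omega)$ is induced by a unique permutation of $\Omega$ \cite[Theorem 8.2A]{DM}. Recall also that $\Alt(\Omega)$ is simple and has trivial centraliser in $\Sym(\Omega)$. So if a permutation group contains $\Alt(\Omega)$, then so do its non-trivial normal subgroups.

Our first lemma is a variant of the intransitive Jordan--Wielandt theorem in \cite[\S8]{CKM}.

\begin{lemma}\label{alt}
Let $G$ act on a countable set $\Omega$ with finitely many orbits, all infinite. Let $N$ be a normal subgroup which acts finitarily and has the same orbits. Suppose that $\sim$ is maximal among the congruences with finite classes, and let $\Omega_1,\ldots,\Omega_k$ be the orbits on $\Omega/{\sim}$. Then the group induced by $N$ on $\Omega/{\sim}$ contains $\Alt(\Omega_1)\times\cdots\times\Alt(\Omega_k)$.
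\end{lemma}
\begin{proof}
An infinite block in $\Omega_j$ meets its image under any finitary permutation, so it is $N$-invariant and equals $\Omega_j$. A finite block in $\Omega_j$ is a singleton, by maximality. Thus $G$ is primitive on $\Omega_j$, and the groups induced there by $G$ and by $N$ contain $\Alt(\Omega_j)$. It follows that $D=[N,N]$ induces exactly $\Alt(\Omega_j)$. Let $D_j$ be the kernel of its action on $\Omega_j$.

Suppose that $D_j=D_l$ with $j\ne l$. Then we have an isomorphism $\Alt(\Omega_j)\to\Alt(\Omega_l)$ commuting with conjugation by $G$. It is induced by a unique bijection $\Omega_j\to\Omega_l$, which is $G$-equivariant by uniqueness. Merging each class in $\Omega_j$ with its image contradicts the maximality of $\sim$.

So the $D_j$ are distinct maximal normal subgroups of $D$, and $D_l$ induces all of $\Alt(\Omega_j)$ whenever $l\ne j$. As $\Alt(\Omega_j)$ is perfect, so does an iterated commutator of the groups $D_l$ with $l\ne j$. This commutator acts trivially on every other orbit.
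\end{proof}

The second lemma goes back in essence to Neumann \cite[\S5]{Neumann}; compare \cite[\S\S6 and 8]{CKM}.

\begin{lemma}\label{base}
Let $N\le\FSym(\Omega)$ preserve a partition of $\Omega$ into finite classes. Suppose that $N$ has finitely many orbits $\Omega_1,\ldots,\Omega_k$ on the classes, all infinite, and induces a group containing $\prod_j\Alt(\Omega_j)$. Fix classes $B_j\in\Omega_j$.
\begin{enumerate}[(i)]
\item Any permutation of $B_j$ induced by an element of $N$ is induced by an element of $N$ that stabilises every class.
\item Let $\Phi\le\FSym(\Omega)$ stabilise every class and be normalised by $N$. Let $T\subseteq\Phi$ be a finite set that induces, on each $B_j$, every permutation that $\Phi$ does. Then the $N$-conjugates of $T$ generate a finite index subgroup of $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x\in N$ stabilise $B_j$. Choose two further classes $B,B'\in\Omega_j$ fixed pointwise by $x$, and $y\in N$ inducing the $3$-cycle $(B_j\ B\ B')$ on the set of classes. Then $x$ and $x^y$ permute the classes in the same way, and $x^y$ fixes $B_j$ pointwise. So $x(x^y)^{-1}$ is as required.

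(ii) Let $Y$ be a finite union of classes containing $\supp(T)$ and all the $B_j$. Given a class $B\in\Omega_j$ outside $Y$, choose $y\in N$ inducing a $3$-cycle $(B_j\ B\ B')$ with $B'$ also outside $Y$. Then $T^y$ is supported in $Y\cup B$, and induces on $B$ every permutation that $\Phi$ does. Multiplying by such conjugates, we can remove the classes outside $Y$ from the support of any element of $\Phi$, one at a time. Only finitely many elements of $\Phi$ are supported in $Y$.
\end{proof}

\maxnthm

\begin{proof}
Suppose that $G$ has \textbf{max-n}. Then $G$ is the normal closure of finitely many elements. Every orbit with more than one point contains a non-trivial cycle of one of them, so (i) follows from Fact~\ref{cycles}.

Next let $B_1\subsetneq B_2\subsetneq\cdots$ be finite blocks in an orbit $\Or$, and let $\sim_r$ be the congruence on $\Or$ defined by $B_r$. The union of these congruences has infinite classes, which are therefore $\gfin$-invariant. Since its elements have finite support, $\gfin$ is the ascending union of the subgroups
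$$\{x\in\gfin: px\sim_r p\text{ for all }p\in\Or\}.$$
These are normal in $G$, so one of them equals $\gfin$. For large $r$ the setwise stabilisers of the $B_r$ then contain $\gfin$, and hence are normal. They form a strictly ascending chain, which is a contradiction. This proves (ii).

Conversely, assume (i) and (ii). Then $G$ is a subdirect product of the groups it induces on finitely many orbits. Now \textbf{max-n} passes to finite subdirect products: if $M_1$ and $M_2$ are normal and $M_1\cap M_2=1$, then $M_1$ embeds $G$-equivariantly in $G/M_2$. So fix an infinite orbit $\Or$, and let $N$ be the group induced on it by $\gfin$. As $G/\gfin$ is finitely generated and abelian, it suffices to prove the ascending chain condition for $G$-invariant subgroups of $N$.

If $t_i|_G\ne0$ for every ray $R_i$ having infinite intersection with $\Or$, then some $g\in G$ has finitely many cycles on $\Or$, and Corollary~\ref{noether}(i) applies.

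Otherwise Lemma~\ref{stabilisers}(ii), applied to a point of $\Or$, shows that $N$ is transitive on $\Or$. By (ii) there is a maximal congruence on $\Or$ with finite classes. Let $N_0$ be the kernel of the action of $N$ on these classes. By Lemma~\ref{alt}, $N/N_0$ is an infinite alternating or finitary symmetric group, so it has at most three normal subgroups. By Lemma~\ref{base}(ii), every $G$-invariant subgroup $\Phi$ of $N_0$ is generated by finitely many $N$-conjugacy classes. Together these give the chain condition.
\end{proof}

\section{Products of wreath products}\label{sec:structure}

It is convenient to describe the groups $P$ of Theorem~\ref{structure} by means of equivariant permutations.

\begin{notation}\label{model}
Let $W_1,\ldots,W_k$ be finite groups, where $k\ge1$. Let $E=E_0\sqcup E_1\sqcup\cdots\sqcup E_k$ be a finite set with $|E_j|=n_j$ and with $E_1,\ldots,E_k$ non-empty, and put $E_+=E\setminus E_0$.

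For $j\ge1$, the group $W_j$ acts freely on $\Lambda_j=W_j\times E_j\times\N$ by left multiplication, and we call its orbits \emph{fibres}. Let $M_j$ be the monoid of $W_j$-equivariant injections $\phi\colon\Lambda_j\to\Lambda_j$ for which there are integers $s_e(\phi)$, $e\in E_j$, with
$$(w,e,\ell)\phi=(w,e,\ell+s_e(\phi))\quad\text{for all sufficiently large }\ell.$$
The group of units of $M_j$ is $W_j\wr H_{n_j}$. Hence $P$ is the group of units of
$$M=\Z^{E_0}\times M_1\times\cdots\times M_k.$$
For $e\in E_0$, let $s_e$ be the corresponding coordinate on the first factor. We obtain a homomorphism $s=(s_e)_{e\in E}\colon M\to\Z^E$, whose kernel in $P$ is $\pfin$. The translation characters of $P$ are the $s_e$ with $e\in E_+$.
\end{notation}

\structurethm

\begin{proof}
By Lemma~\ref{index} we are free to replace $G$ by finite index subgroups. Put $\Omega=\supp(\gfin)$.

\smallskip
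\noindent\textit{Step 1: orbits.} A generic element has finitely many cycles on $\Omega$, so $G$ has finitely many orbits there. After passing to the pointwise stabiliser of the finite ones, we may assume that all orbits in $\Omega$ are infinite.

Each of these orbits contains an infinite cycle of a generic element $g$. It therefore has infinite intersection with active rays $R_i$ and $R_j$ such that $t_i(g)>0>t_j(g)$. Since $\mu(G)\ge3$, the characters $t_i|_G$ and $t_j|_G$ are linearly independent. By Lemma~\ref{stabilisers}, the normal subgroup $G_{(B)}\gfin$ has finite index for every finite block $B\subseteq\Omega$. It depends only on the orbit of $B$. So, given finitely many orbits of finite blocks in $\Omega$, we may replace $G$ by the intersection of the corresponding subgroups. This leaves $\gfin$ unchanged and, by the modular law, achieves
\begin{equation}\label{level}
G=G_{(B)}\gfin
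\end{equation}
for all of the given blocks $B$. Do this for the points of $\Omega$. Then $G$ and $\gfin$ have the same orbits on $\Omega$, and these are still infinite and finite in number.

\smallskip
\noindent\textit{Step 2: blocks.} A congruence $\sim$ on $\Omega$ is determined by the $G$-invariant group generated by the transpositions $(p\ q)$ with $p\sim q$. By Corollary~\ref{noether}(i), congruences satisfy the ascending chain condition. Choose $\sim$ maximal among those with finite classes, and let $\Omega_1,\ldots,\Omega_k$ be the orbits on $\Omega/{\sim}$. By Lemma~\ref{alt}, $\gfin$ induces a group containing $\prod_j\Alt(\Omega_j)$. Pass to a finite index subgroup once more, without changing $\gfin$, so that \eqref{level} holds for every class $B$. This subgroup will be $K$, but we continue to call it $G$.

\smallskip
\noindent\textit{Step 3: the embedding.} List the points of some class in $\Omega_j$ as a tuple, of length $d$ say, and let $\Lambda_j$ be the $G$-orbit of this tuple. By \eqref{level}, $\gfin$ is transitive on $\Lambda_j$. Let $W_j$ be the group of those permutations of the $d$ coordinates which preserve $\Lambda_j$, acting on the left. It acts freely and commutes with $G$, and its orbits are the fibres of the map $\Lambda_j\to\Omega_j$. Each point of $\Omega$ occurs in only finitely many tuples.

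Say that the tuple $((i_1,\ell_1),\ldots,(i_d,\ell_d))$ has \emph{type} $(i_1,\ldots,i_d)$, and consider a type that occurs infinitely often in $\Lambda_j$. The rays $R_{i_1},\ldots,R_{i_d}$ are then active. If one of $t_{i_1},\ldots,t_{i_d}$ vanishes on $g\in G$, then $g$ fixes all but finitely many tuples of this type, by Lemma~\ref{stabilisers}(i), and so all of them vanish on $g$. These characters of $G$ are therefore proportional. As $\mu(G)\ge3$, they are non-zero and their ratios are positive. Hence
$$(t_{i_1}(g),\ldots,t_{i_d}(g))=\sigma(g)\,\delta\qquad(g\in G)$$
for a unique epimorphism $\sigma\colon G\to\Z$ and vector $\delta$ of positive integers.

Identify the tuples of this type with their vectors $b=(\ell_1,\ldots,\ell_d)\in\N^d$. Each $g\in G$ sends all but finitely many such $b$ to $b+\sigma(g)\delta$. Taking $\sigma(g)=\pm1$, we see that our set of vectors is closed under adding and subtracting $\delta$, with finitely many exceptions. Repeated subtraction must reach an exception, so the set meets only finitely many cosets of $\Z\delta$. It is thus the disjoint union of a finite set and finitely many progressions $b+\N\delta$.

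Do this for every type that occurs infinitely often. The group $W_j$ permutes the resulting progressions, considered up to finite difference. It does so freely: an element preserving a progression acts on its tail as a shift, this shift is trivial because the element has finite order, and so the element fixes a tuple. Let $E_j$ be a set of representatives for the $W_j$-orbits of progressions, shortened so that all of their $W_j$-translates are disjoint. The tuples left over form finitely many $W_j$-orbits. Insert a representative of each at the start of one progression in $E_j$.

This identifies $\Lambda_j$ equivariantly with $W_j\times E_j\times\N$, and $G$ acts through $W_j\wr H_{n_j}$, where $n_j=|E_j|$. For $e\in E_j$, the character induced by $s_e$ is the $\sigma$ belonging to the type of $e$. It is a positive multiple of $t_i|_G$ for each $i$ occurring in that type. Conversely, every $i\in A(G)$ occurs in such a type, because the tuples cover $\Omega$. Finally, choose an isomorphism $G/\gfin\cong\Z^{E_0}$. Since $\gfin$ acts faithfully on $\Omega$, the resulting homomorphism $G\to P$ is injective, and (ii) holds.

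\smallskip
\noindent\textit{Step 4: finite index.} We have $\gfin\le\pfin$, and both groups act finitarily on $\bigsqcup_j\Lambda_j$. Let $\Phi$ be the subgroup of $\pfin$ stabilising every fibre. By Step 2, $\gfin\Phi$ has index at most $2^k$ in $\pfin$.

An equivariant permutation of a fibre is determined by the image of one point. As $\gfin$ is transitive on $\Lambda_j$, every such permutation is induced by an element of $\gfin$. By Lemma~\ref{base}(i), applied to the partition into fibres, it is induced by an element of $\gfin\cap\Phi$. Lemma~\ref{base}(ii) now shows that $\gfin\cap\Phi$ has finite index in $\Phi$. So $\gfin$ has finite index in $\gfin\Phi$, and (i) holds.
\end{proof}

\section{A cube complex and the distance to a cone}\label{sec:complex}

We keep Notation~\ref{model}. The complex below is the analogue for $P$ of the one built from Brown's monoid \cite[\S5]{Brown} by Lee \cite{Lee}, and used in \cite{Zar17,Zar20}. We study it by means of descending links, in the manner of Bestvina and Brady \cite{BB}. Two further ideas come from the study of arithmetic groups: taking the distance to a convex set as a height function \cite{BKW}, and detecting cycles in a product of trees \cite{Bux}.

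\subsection*{The complex and its links}

Write $\one_e$ for the standard basis vectors of $\R^E$ and $\one$ for their sum, and put $f_j(v)=\sum_{e\in E_j}v_e$ for $1\le j\le k$. For $\phi\in M$, the image of the component $\phi_j\in M_j$ omits exactly $f_j(s(\phi))$ fibres. Moreover $s(M)$ consists of all $v\in\Z^E$ with every $f_j(v)\ge0$.

For $e\in E_+$, let $\tau_e\in M$ send each $(w,e,\ell)$ to $(w,e,\ell+1)$ and fix everything else. For $e\in E_0$, let $\tau_e$ be the corresponding generator of $\Z^{E_0}$. The $\tau_e$ commute, and $s(\tau_e)=\one_e$. Define $X$ to be the quotient of $M\times[0,\infty)^E$ by the identifications
$$(\tau_e\phi,u)\sim(\phi,u+\one_e).$$
This is a cube complex with vertex set $M$, having one cube $\{\phi\}\times[0,1]^J$ for each $\phi\in M$ and $J\subseteq E$. The map $(\phi,u)\mapsto s(\phi)+u$ takes each cube isomorphically onto a unit cube in $\R^E$. The group $P$ acts on $X$ by right multiplication.

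\begin{lemma}\label{contractible}
The complex $X$ is contractible, and cell stabilisers in $P$ are finite. Two vertices with the same value of $s$ lie in the same $\pfin$-orbit.
\end{lemma}
\begin{proof}
Given $\phi$, the element $(\prod_e\tau_e)^r\phi$ is a product of non-negative powers of the $\tau_e$ once $r$ is large. So the flow $(\phi,u)\mapsto(\phi,u+r\one)$ carries any compact set into the embedded orthant $\{1\}\times[0,\infty)^E$. Hence $X$ is contractible.

An element fixing the vertex $\phi$ is trivial in $\Z^{E_0}$ and fixes the cofinite image of each $\phi_j$ pointwise, so stabilisers are finite. If $s(\phi)=s(\psi)$, then the images of $\phi_j$ and $\psi_j$ omit the same number of fibres. So $\phi_j^{-1}\psi_j$ extends to a finitary equivariant permutation of $\Lambda_j$, and these permutations together take $\phi$ to $\psi$.
\end{proof}

Let $Y=Y_1\sqcup\cdots\sqcup Y_k$, where each $Y_j\subseteq\Lambda_j$ is a finite union of fibres. Define a simplicial complex $\Lk(Y)$ with vertices
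$$e^+\ \ (e\in E),\qquad e^-\ \ (e\in E_0),\qquad (e,p)\ \ (j\ge1,\ e\in E_j,\ p\in Y_j).$$
In each case we call $e$ the \emph{label} of the vertex. A set of vertices is a simplex when its labels are distinct and its points $p$ lie in distinct fibres.

The link of a vertex $\phi$ of $X$ is $\Lk(Y)$, where $Y_j$ is the complement of the image of $\phi_j$. Indeed, a cube containing $\phi$ is given by sets $J'\subseteq J\subseteq E$ and a solution $\psi$ of $(\prod_{e\in J'}\tau_e)\psi=\phi$. Such a solution amounts to a choice of the points $(1,e,0)\psi$ for $e\in J'\cap E_+$, and these can be any points of the appropriate $Y_j$ lying in distinct fibres. The vertex $e^+$ points in the direction $\one_e$, and the other vertices with label $e$ point in the direction $-\one_e$. In particular $X$ is locally finite.

Let $D$ be a subcomplex of $\Lk(Y)$; we count the empty set as a simplex of $D$. Call a label $e\in E_+$ \emph{free} for $D$ if $e^+\notin D$ and $D$ contains every simplex of $\Lk(Y)$ of the form $\sigma\cup\{(e,p)\}$ with $\sigma\in D$. The next lemma is of the same kind as the one used for links in \cite[\S5]{Brown}. What matters for us is that it assumes nothing about the labels that are not free.

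\begin{lemma}\label{links}
Let $m\ge1$. If $D\subseteq\Lk(Y)$ has at least $m$ free labels, and each $Y_j$ contains at least $2m$ fibres, then $D$ is $(m-2)$-connected.
\end{lemma}
\begin{proof}
Choose a free label $e$ and a vertex $(e,p)$. This vertex lies in $D$, which settles the case $m=1$. Let $m\ge2$ and use induction.

Let $\mathcal V_1$ be the set of the other vertices of $D$ with label $e$. Let $\mathcal V_2$ be the set of vertices $(e',p')$ of $D$ with $e'\ne e$ and $p'$ in the fibre of $p$. The full subcomplex of $D$ on the vertices outside $\mathcal V_1\cup\mathcal V_2$ is a cone with apex $(e,p)$. Add the vertices of $\mathcal V_1$ to it, and then those of $\mathcal V_2$. No two vertices in the same $\mathcal V_i$ are adjacent, so adding $z=(e',p')$ cones off
$$D_z=\{\sigma\in\Lk(Y'):\sigma\cup\{z\}\in D\},$$
where $Y'$ is $Y$ with the fibres of $p$ and $p'$ removed. Every free label for $D$ other than $e'$ is free for $D_z\subseteq\Lk(Y')$. By induction each $D_z$ is $(m-3)$-connected, and so $D$ is $(m-2)$-connected.
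\end{proof}

\subsection*{Neighbourhoods of a convex cone}

Let $U\subseteq\R^E$ be a closed convex cone on which $f_1,\ldots,f_k$ vanish, with polar cone
$$U^\circ=\{\lambda\in\R^E:\lambda\cdot u\le0\text{ for all }u\in U\}.$$
Let $\mu(U)$ be the least size of the support of a non-zero $\lambda\in U^\circ$ that has non-negative coordinates and is supported in $E_+$. The indicator vector of $E_1$ is such a $\lambda$, so $1\le\mu(U)\le q$, where $q:=|E|$.

Put $o=(3q+1)\one$, and let $d_U(v)$ be the square of the Euclidean distance from $v$ to $o+U$. For an integer $r\ge1$, let $X^U_r$ be the full subcomplex of $X$ on the vertices $\phi$ with $d_U(s(\phi))<r$.

\begin{proposition}\label{cone}
Let $\mu=\mu(U)$. There is $r_0\ge1$ such that, for all integers $r'\ge r\ge r_0$:
\begin{enumerate}[(i)]
\item $X^U_r$ is $(\mu-2)$-connected; and
\item the map $\widetilde H_{\mu-1}(X^U_r;\Bbbk)\to\widetilde H_{\mu-1}(X^U_{r'};\Bbbk)$ is non-zero.
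\end{enumerate}
\end{proposition}
\begin{proof}
Write $d=d_U$, and let $\nu(v)$ be $v$ minus its nearest point in $o+U$. Then $d(v)=|\nu(v)|^2$, and $d(v+y)\le|\nu(v)+y|^2$ for every $y$. Also $\nu(v)$ is the nearest point of $U^\circ$ to $v-o$, so $\nu$ takes values in $U^\circ$ and is $1$-Lipschitz.

Choose a well-ordering $\prec$ of $\Z^E$ such that $\lfloor d(v)\rfloor<\lfloor d(w)\rfloor$ implies $v\prec w$. For an initial segment $S$ of this ordering, let $X[S]$ be the full subcomplex on $s^{-1}(S)$. Each $X^U_r$ has this form. The \emph{descending link} of a vertex $\phi$ is the subcomplex of its link given by the cubes whose other vertices $\psi$ all have $s(\psi)\prec s(\phi)$. Distinct vertices of a cube have distinct values of $s$. So adding the next element $v$ to $S$ attaches, for each $\phi\in s^{-1}(v)$, a cone on the descending link of $\phi$.

\smallskip
\noindent\textit{Steep labels.} Call $e$ \emph{steep} at $v\in\Z^E$ if $|\nu_e(v)|\ge q+1$, and let $\epsilon=\pm1$ be the sign of $\nu_e(v)$. If $v'$ is a vertex of a unit cube containing $v$, then $|v'-v|\le q$, so $\epsilon\nu_e(v')\ge1$ and
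$$d(v'-\epsilon\one_e)\le d(v')-2\epsilon\nu_e(v')+1\le d(v')-1.$$
Hence $v'-\epsilon\one_e\prec v'$. For a vertex $\phi$ with $s(\phi)=v$, this has two consequences. No vertex of the link pointing in the direction $\epsilon\one_e$ is descending. And if a simplex of the link is obtained from a descending simplex by adding a vertex pointing in the direction $-\epsilon\one_e$, then it is descending too. Therefore:
\begin{enumerate}[(a)]
\item If $e$ is steep, and either $\epsilon=-1$ or $e\in E_0$, then the descending link is a cone. Its apex is the unique vertex pointing in the direction $-\epsilon\one_e$.
\item If $e\in E_+$ is steep and $\epsilon=+1$, then $e$ is free for the descending link.
\end{enumerate}
Since $f_j$ vanishes on $U$, we have $f_j(v)=f_j(o)+f_j(\nu(v))$. Our choice of $o$ gives:
\begin{enumerate}[(a),start=3]
\item If no steep label at $v$ has negative sign, then $f_j(v)\ge2q$ for all $j$.
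\end{enumerate}

\smallskip
\noindent\textit{Proof of (i).} We claim that there is $r_0\ge1$ such that, if $d(v)\ge r_0$ and no label at $v$ is as in (a), then at least $\mu$ labels are steep at $v$. Otherwise there is a sequence of points $v$, with $d(v)\to\infty$, all having the same set $I\subseteq E_+$ of steep labels, where $|I|<\mu$ and all the signs are positive. A limit point of the vectors $\nu(v)/|\nu(v)|$ is then a non-negative unit vector in $U^\circ$ supported in $I$. This contradicts the definition of $\mu$.

By (a), (b), (c) and Lemma~\ref{links}, every vertex $\phi$ with $d(s(\phi))\ge r_0$ has a $(\mu-2)$-connected descending link. By transfinite induction, for $r\ge r_0$ and any initial segment $S$ containing $\{v:d(v)<r\}$,
\begin{equation}\label{pair}
\text{the pair }(X[S],X^U_r)\text{ is }(\mu-1)\text{-connected}.
\end{equation}
Taking $S=\Z^E$ and using Lemma~\ref{contractible} gives (i).

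\smallskip
\noindent\textit{Proof of (ii).} Choose a non-negative unit vector $\lambda\in U^\circ$ whose support $I\subseteq E_+$ has size $\mu$. Let $b>0$ be large, with $b^2\ge r'$, and let $v$ be the $\prec$-least element of
$$\Pi=\{w\in\Z^E:\lambda\cdot(w-o)\ge b\}.$$
As $v-o-\nu(v)\in U$, we have $\lambda\cdot\nu(v)\ge\lambda\cdot(v-o)\ge b$. In particular $d(v)\ge b^2$, so the complex $X'=X[\{w:w\prec v\}]$ contains $X^U_{r'}$.

Rounding up the coordinates of $o+b\lambda$ gives a point of $\Pi$ within distance $b+q$ of $o$. By minimality, $d(v)<(b+q)^2+1$. Hence
$$|\nu(v)-b\lambda|^2=d(v)-2b\,\lambda\cdot\nu(v)+b^2<2bq+q^2+1.$$
For $b$ large enough, every $e\in I$ is therefore steep at $v$ with positive sign. No label $e$ is steep with negative sign, for then $v+\one_e$ would be an earlier element of $\Pi$. By (c), $f_j(v)\ge2q$ for all $j$. In particular there is a vertex $\phi$ with $s(\phi)=v$.

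For each $e\in I$, choose two vertices $(e,p_e)$ and $(e,p'_e)$ in the link of $\phi$, with all $2\mu$ points lying in distinct fibres. By (b), these vertices span an octahedral $(\mu-1)$-sphere in the descending link. The corresponding $2^\mu$ cubes of dimension $\mu$, suitably oriented, form a relative cycle $z$ of $(X,X')$. We show that its class is non-zero.

For $e\in I$ and $\psi\in M$, let $\psi^e$ be the sequence $((1,e,\ell)\psi)_{\ell\in\N}$. Let $T_e$ be the graph whose vertices are these sequences, each being joined to the sequence obtained by deleting its first term. Replacing $\psi$ by $\tau_e\psi$ deletes the first term of $\psi^e$, while the other $\tau_{e'}$ leave $\psi^e$ alone. So $\psi\mapsto(\psi^e)_{e\in I}$ extends to a cubical map
$$\pi\colon X\to T:=\prod_{e\in I}T_e.$$
The sequence $\psi^e$ determines $s_e(\psi)$. Hence $\pi(\psi)=\pi(\phi)$ implies $s(\psi)\in\Pi$, and then $\psi\notin X'$ by the minimality of $v$. Thus $\pi(X')$ lies in the subcomplex $T'$ formed by the cubes that do not contain $\pi(\phi)$. The $2^\mu$ cubes of $z$ map isomorphically onto distinct $\mu$-cubes that do contain $\pi(\phi)$. As $T$ has dimension $\mu$, the image of $z$ in $H_\mu(T,T';\Bbbk)$ is non-zero.

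Since $X$ is contractible, $\widetilde H_{\mu-1}(X';\Bbbk)\cong H_\mu(X,X';\Bbbk)\ne0$. By \eqref{pair}, the group $\widetilde H_{\mu-1}(X^U_r;\Bbbk)$ maps onto $\widetilde H_{\mu-1}(X';\Bbbk)$. This map factors through $\widetilde H_{\mu-1}(X^U_{r'};\Bbbk)$, which proves (ii).
\end{proof}

We now apply the proposition twice: first to a linear subspace, and then to a half of it.

\begin{theorem}\label{standard}
Let $\pfin\le Q\le P$ and $m\ge1$. Let $\Co_m(Q)$ be the set of characters $\sum_{e\in I}a_es_e|_Q$ with $I\subseteq E_+$, $1\le|I|\le m$ and all $a_e>0$.
\begin{enumerate}[(i)]
\item If $0\in\Co_m(Q)$, then $Q$ is not of type $\FP_m$ over $\Bbbk$.
\item If $0\notin\Co_m(Q)$, then $Q$ is of type $\FFF_m$, and
$$\Sigma^m(Q)=\Sigma^m(Q;\Bbbk)=\{[\chi]:-\chi\notin\Co_m(Q)\}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V\subseteq\R^E$ be the real span of the lattice $s(Q)$. The $f_j$ vanish on $V$, and $V^\circ=V^\perp$. So $0\in\Co_m(Q)$ if and only if $\mu(V)\le m$. The complexes $X^V_r$ are $Q$-invariant and exhaust $X$. They are cocompact by Lemma~\ref{contractible}, because $s(Q)$ has finitely many orbits on the integer points within any given distance of $o+V$. Proposition~\ref{cone}(ii) and Theorem~\ref{criterion} now give (i), and Proposition~\ref{cone}(i) gives the first assertion of (ii).

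Assume that $m<\mu(V)$. As $\pfin$ is a torsion group, a non-zero character of $Q$ has the form $\chi(g)=\xi\cdot s(g)$ with $\xi\in V$, and we may scale so that $|\xi|=1$. Let $U=\{u\in V:\xi\cdot u\ge0\}$. Then $U^\circ=V^\perp+\R_{\le0}\,\xi$. Since $0\notin\Co_m(Q)$, it follows that
$$\mu(U)\le m\iff-\chi\in\Co_m(Q).$$
Choose $r$ large enough for Proposition~\ref{cone} to apply to both $U$ and $V$. In Definition~\ref{def:sigma} we may take $Z=X^V_r$ and $\eta(\phi)=\xi\cdot(s(\phi)-o)$. We have $d_U(s(\phi))=d_V(s(\phi))+\min\{\eta(\phi),0\}^2$. So, for every integer $a\ge r$,
$$Z_{\ge0}\ \subseteq\ X^U_r\ \subseteq\ Z_{\ge-r}\ \subseteq\ Z_{\ge-a}\ \subseteq\ X^U_{r+a^2}.$$
If $\mu(U)>m$, then $X^U_r$ is $(m-1)$-connected, and so $[\chi]$ lies in both invariants. If $\mu(U)\le m$, then Proposition~\ref{cone}(ii) shows that $Z_{\ge-r}\to Z_{\ge-a}$ is non-zero on $\widetilde H_{\mu(U)-1}(-;\Bbbk)$ for every $a$. So $[\chi]$ lies outside $\Sigma^m(Q;\Bbbk)$, and hence outside its subset $\Sigma^m(Q)$.
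\end{proof}

\section{Proving the Main Theorem}\label{sec:proof}

\mainthm

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for all groups, and the last assertion is part of Proposition~\ref{fg}. If $\mu(G)=\infty$, then Lemma~\ref{bound} and Remark~\ref{trivialcase} apply. So let $\mu=\mu(G)$ be finite. We must show that $G$ is of type $\FFF_{\mu-1}$ and is not of type $\FP_\mu$ over $\Bbbk$.

For $\mu\le2$, this is the content of Propositions~\ref{fg} and~\ref{mu2}. For $\mu\ge3$, take $K\le P$ as in Theorem~\ref{structure} and put $Q=K\pfin$. By part (i) of that theorem, $K$ has finite index in $Q$, as well as in $G$. Restriction to $K$ identifies $\Hom(G,\R)$ with $\Hom(Q,\R)$, and by part (ii) it identifies $\Co_m(G)$ with $\Co_m(Q)$ for every $m$. The result follows from Theorem~\ref{standard}.
\end{proof}

\sigmathm

\begin{proof}
By Theorem~\ref{main}, $m<\mu(G)$. The case $\mu(G)=\infty$ is Remark~\ref{trivialcase}. If $\mu(G)=2$, then $m=1$ and Proposition~\ref{sigma1} applies. Otherwise let $K$ and $Q$ be as in the previous proof. The invariants of $G$, $K$ and $Q$ correspond under restriction, and Theorem~\ref{standard}(ii) computes those of $Q$.
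\end{proof}

We finish with some consequences. The first is the main theorem of \cite{CKM}.

\begin{corollary}[Cox--Kropholler--Martino]\label{full}
Let $n\ge2$ and let $G\le H_n$ have Hirsch length $n-1$. Then $G$ is of type $\FFF_{n-1}$ and has \textbf{max-n}. It is not of type $\FP_n$, unless $n=2$ and $G$ is finite-by-$\Z$.
\end{corollary}
\begin{proof}
Every linear relation among the $t_i|_G$ is a multiple of $t_1+\cdots+t_n=0$. By Lemma~\ref{bound}, either $\mu(G)=n$, or $\gfin$ is finite and $\mu(G)=\infty$. If $n\ge3$, then any two of the $t_i|_G$ are linearly independent. Fact~\ref{cycles} and Lemma~\ref{stabilisers} then show that a $G$-orbit containing an infinite cycle is a finite union of $\gfin$-orbits, so $\gfin$ is infinite. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}
The bound in Lemma~\ref{bound} is attained for every Hirsch length $h$ with $1\le h\le n-1$, with all $n$ rays active. Choose $a_1,\ldots,a_n\in\Z^h$ with sum zero, any $h$ of which are linearly independent. Let $G$ consist of the elements of $H_n$ with translation vector $(a_1\cdot x,\ldots,a_n\cdot x)$ for some $x\in\Z^h$. Then $h(G)=h$ and $\mu(G)=h+1$.
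\end{example}

Finally, the criterion is effective. An element of $H_n$ can be specified by its translation vector together with its values at the finitely many points where it does not act by that translation.

\begin{corollary}
There is an algorithm which, given a finite subset of $H_n$ generating a subgroup $G$, computes $A(G)$ and $\mu(G)$. In particular, it is decidable whether $G$ is finitely presented, and more generally whether it is of type $\FFF_m$.
\end{corollary}
\begin{proof}
From the translation vectors, compute a finite presentation of the abelian group $G/\gfin$ on the given generators. The values of its relators in $G$ normally generate $\gfin$. If $Y$ is the union of their supports, then $Y$ is finite and $\supp(\gfin)=YG$.

Choose $\ell_0$ so that all generators and their inverses act by translation on the points $(i,\ell)$ with $\ell\ge\ell_0$. Write $t_i(G)=d_i\Z$. If $d_i=0$, then these points of $R_i$ are fixed by $G$, and we discard them. If $d_i\ne0$, then any two of them that are congruent modulo $d_i$ lie in the same orbit: take a word with the required value of $t_i$, and apply first its letters with $t_i>0$. Collapse each such residue class to a point in the Schreier graph of the action, and delete loops. The result is a finite computable graph. The ray $R_i$ is active exactly when one of its collapsed classes lies in a component that meets the image of $Y$. Once $A(G)$ is known, linear programming gives $\mu(G)$.
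\end{proof}

\end{document}
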